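\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Poiss}[1]{\mathtt{Poiss}(#1)}
\newcommand{\Bin}{\mathtt{Bin}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Var}{Var}

\title{Simple sampling of the profiles of\\ uniform random mappings and surjections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{profile} of a mapping from $[n]$ to $[k]$ is the histogram of its
preimage sizes. Carayol and Rotondo proved that, for all $n$ and $k$, the
profile of a uniform random mapping or surjection can be sampled exactly in
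expected time within logarithmic factors of its expected length.

We give a short proof of this theorem that treats mappings and surjections
together. Outside an easy range of small $k$, the sampler is a single rejection
loop whose acceptance probability is bounded below by a constant. There is no
recursion, and the analysis needs no asymptotics of Stirling numbers.

The proof also gives a better running time, namely
$O(\min\{k\log k,\ \sqrt{(n/k)\log k}+\log k\})$ in both cases. For mappings
with $n>k\log k$, this attains the bound that Devroye and Los asked for.
\end{abstract}

\section{Introduction}

A uniform random mapping from $[n]=\{1,\ldots,n\}$ to $[k]$ places $n$ balls
independently in $k$ bins. Conditioning on the absence of empty bins gives a
uniform random surjection, and forgetting the names of the bins then gives a
uniform partition of $[n]$ into $k$ blocks. Many simulations, such as those of
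load-balancing processes in~\cite{DL}, only need to know how many bins carry
each load. Carayol and Rotondo~\cite{CR} showed that this information can be
sampled almost as fast as it can be written down. This article gives a simpler
proof of their theorem.

\paragraph*{The profile of a mapping.}
The \emph{profile} of a finite multiset of integers is the list of its distinct
values, in increasing order, each with its multiplicity. Its \emph{length} is
the number of distinct values. The profile of $f\colon[n]\to[k]$ is that of the
entries of its \emph{size-vector} $(|f^{-1}(1)|,\ldots,|f^{-1}(k)|)$. For
example, the size-vector $(4,1,4,0,1)$ has profile $(0,1),(1,2),(4,2)$, of
length~$3$.

\paragraph*{Objectives of the article.}
The difficulty is to obtain bounds that hold for every pair $(n,k)$. The proof
in~\cite{CR} does so by covering the parameter space with several samplers, each
with its own analysis. Our aim is to replace the nontrivial ones by one sampler
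with one analysis. No result of~\cite{CR} is assumed.

\paragraph*{Framework for the complexity analysis.}
We work in the extended RAM model of~\cite{CR}. Exact arithmetic on real
numbers, rounding, elementary functions, the log-gamma and Lambert $W$
functions, and uniform samples from $[0,1]$ all have unit cost. (The model also
provides the incomplete gamma function, which we do not need.) Poisson, binomial
and hypergeometric variables can then be generated in $O(1)$ expected time,
uniformly in their parameters~\cite{Dev86,Dev87}; see
also~\cite[Sections~1--2]{DL}. Logarithms are natural, and all constants hidden
in $O$, $\Omega$ and $\Theta$ are absolute.

\paragraph*{Statement of the main results.}
Let $b$ be the smallest preimage size allowed: $b=0$ for mappings and $b=1$ for
surjections. If $k=1$ or $n=bk$, there is only one profile, so we assume
throughout that $k\geq2$ and $n>bk$. Write
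\[
  \lambda=\frac nk,\qquad T=\sqrt{\lambda\log k}+\log k .
\]
The first statement gives the size of the output, and the second the cost of
producing it.

\begin{proposition}\label{prop:length}
The length $L$ of the profile of a uniform random mapping, or of a uniform
random surjection, from $[n]$ to $[k]$ satisfies
\[
  c\,\min\{k,\,1+\sqrt{\lambda}\}\ \leq\ \E[L]\ \leq\ \min\{k,\,CT\},
\]
where $c,C>0$ are absolute constants.
\end{proposition}

\begin{theorem}\label{thm:main}
The profile of a uniform random mapping, or of a uniform random surjection, from
$[n]$ to $[k]$ can be sampled exactly in expected time
$O(\min\{k\log k,\,T\})$, uniformly in $n$ and $k$.
\end{theorem}

Since $T=O((1+\sqrt\lambda)\log k)$, the expected time is always
$O(\E[L]\log k)$, so it is optimal up to a factor $O(\log k)$.

These statements contain the main results of~\cite{CR}. As $k\leq\sqrt\lambda$
is equivalent to $k\leq n^{1/3}$, Proposition~\ref{prop:length} gives their
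length estimates on both sides of that threshold. Their running times compare
with Theorem~\ref{thm:main} as follows.
\begin{center}
\begin{tabular}{lll}
\hline
 & Carayol and Rotondo & Theorem~\ref{thm:main}\\
\hline
mappings, $k\leq n^{1/3}$ & $O(k\log k)$ & $O(k\log k)$\\
mappings, all $n$ and $k$ & $O(T\log k)$ & $O(T)$\\
surjections, $k\leq n/\log n$ & as for mappings & as for mappings\\
surjections, $k\geq n^{2/3}$ & $O(\lambda^2+\lambda\log k)$ & $O(T)$\\
surjections, $k\geq n/\log n$ & $O((\log n)^2)$ & $O(\log n)$\\
\hline
\end{tabular}
\end{center}

\paragraph*{Methods.}
As in any exact-size Boltzmann sampler~\cite{DFLS}, we start from independent
variables conditioned on their sum. Here there are $k$ of them, they are Poisson
variables of some parameter $\omega$ constrained to be at least $b$, and their
sum must be $n$. Suppose for this outline that $\omega\geq1$, and let
$d\approx\sqrt\omega$. The sum equals $n$ with probability about
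$1/(d\sqrt k)$, so we need to gain a factor $d\sqrt k$ over plain rejection.

Under the graph of the distribution we fit two adjacent rectangles of width $d$,
each of constant mass (Figure~\ref{fig:blocks}). A value drawn from these
rectangles is a uniform element of an interval of length $d$, possibly shifted
by $d$. We postpone two choices: \emph{one} of the uniform elements, and the
\emph{number} of shifts. The target sum then dictates both, as the remainder and
the quotient of a division by $d$. Imposing the remainder gains a factor $d$,
and imposing the quotient gains a factor $\sqrt k$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.55cm,y=0.19cm]
  \fill[blue!25] (8.5,0) rectangle (11.5,9.70);
  \fill[orange!45] (11.5,0) rectangle (14.5,3.24);
  \foreach \x/\y in {2/0.50,3/1.50,4/3.37,5/6.07,6/9.11,7/11.71,8/13.18,
    9/13.18,10/11.86,11/9.70,12/7.28,13/5.04,14/3.24,15/1.94,16/1.09,17/0.58}
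    \draw[gray] (\x-0.5,0) rectangle (\x+0.5,\y);
  \draw[->] (1,0) -- (18.3,0);
  \node at (10,4.8) {$\alpha$};
  \node at (13,1.5) {$\beta$};
  \node[below] at (9,0) {\small $a\vphantom{d}$};
  \node[below] at (12,0) {\small $a+d$};
\end{tikzpicture}
\caption{The two rectangles, of masses $\alpha$ and $\beta$, for the Poisson
distribution of parameter $\omega=9$. They start at the mode $a=9$ and have
width $d=3$.}
\label{fig:blocks}
\end{figure}

\paragraph*{Related work.}
The closest work is~\cite{CR}. For mappings, its sampler recursively halves the
set of bins. For surjections with large $k$, it makes the multiplicities
independent Poisson variables and postpones those of two consecutive values; the
analysis rests on uniform asymptotics for Stirling numbers~\cite{CRT}. We take
from~\cite{CR} the idea of postponing two Poisson counts, and for $b=d=1$ our
loop is essentially their surjection sampler. We also follow them in treating
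small $k$ directly, in running Devroye's multinomial method~\cite{Dev86,Dev12}
outwards from the mode, and in bounding its cost by the usual exponential-moment
estimate for a maximum~\cite{BLM}. What we add is the passage from two values to
two blocks of width $d$, with one uniform variable absorbing the remainder.

Postponing variables that the constraint determines, and rescaling the
acceptance probability, is the ``deterministic second half'' form of
probabilistic divide-and-conquer, due to Arratia and DeSalvo~\cite{AD,DeS}.
Extracting a two-valued component from a distribution is McDonald's Bernoulli
part decomposition, a tool for local limit theorems~\cite{DM}. Bassino and
Sportiello~\cite{BS} used decompositions into simple components to sample
sum-constrained variables, including surjections with $n/k$ fixed.

Walzer~\cite{Wal} used log-concavity to estimate the probability that a sum of
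truncated Poisson variables equals its mean, for fixed $n/k$.
Lemma~\ref{lem:mean} is a uniform version of his lower bound. Its proof is a
discrete form of a standard argument that compares a log-concave density with a
Gaussian through its entropy (see, e.g.,~\cite{BM}).

Devroye and Los~\cite{DL} sample the profile of a mapping for
$k\leq n\leq k\log k$. Near $n=k$, their time $O(\log k/\log\log k)$ remains
better than our bound. They ask for time $O(\sqrt{(n/k)\log k})$ when
$n>k\log k$. With the output written as a profile, \cite{CR} achieves this up to
a factor $\log k$, and Theorem~\ref{thm:main} removes that factor.

\paragraph*{Plan of the article.}
Section~\ref{sec:iid} proves three estimates on independent variables.
Section~\ref{sec:profiles} describes the sampler, proves
Theorem~\ref{thm:main}, and ends with the proof of
Proposition~\ref{prop:length}.

\section{Constrained and unconstrained Poisson random variables}
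\label{sec:iid}

For $\omega>0$ and $b\in\{0,1\}$, let $X$ be a $\Poiss{\omega}$ variable
conditioned to be at least $b$. Thus
\[
  p_j:=\Pr(X=j)=\frac{\omega^j}{j!\,(e^\omega-b)}\quad(j\geq b),
  \qquad
  \mu(\omega):=\E[X]=\omega+\frac{b\,\omega}{e^\omega-1},
\]
and $p_j=0$ for $j<b$.

\subsection{Moments and probabilities near the mode}

\begin{lemma}\label{lem:moments}
With $\mu=\mu(\omega)$, we have $\omega\leq\mu\leq\omega+b$ and
$\Var(X)\leq\omega$. Moreover, $\E[e^{t(X-\mu)}]\leq e^{2\omega t^2}$ for
$|t|\leq1$.
\end{lemma}

\begin{proof}
The function $\omega/(e^\omega-1)$ decreases from $1$ to $0$. This gives the
bounds on $\mu$, and shows that $\mu'\leq1$. The function
$\psi(t)=\log\E[e^{tX}]=\log\frac{\exp(\omega e^t)-b}{e^\omega-b}$ satisfies
$\psi'(t)=\mu(\omega e^t)$, hence $\psi''(t)\leq\omega e^t$. Therefore
$\Var(X)=\psi''(0)\leq\omega$, and Taylor's formula gives
$\psi(t)-\mu t\leq e\,\omega t^2/2$ for $|t|\leq1$.
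\end{proof}

The position, width and masses of the two rectangles are
\begin{equation}\label{eq:param}
  a=\max\{b,\lfloor\omega\rfloor\},\qquad d=\lceil\sqrt\omega\,\rceil,\qquad
  \alpha=d\,p_{a+d-1},\qquad \beta=d\,p_{a+2d-1}.
\end{equation}
Since $p_j/p_{j-1}=\omega/j$ for $j>b$, the sequence $(p_j)$ attains its maximum
at $a$ and decreases from there on.

\begin{lemma}\label{lem:blocks}
For all $\omega>0$, we have $p_a=\Theta(1/d)$, $\alpha=\Omega(1)$ and
$\beta=\Omega(\omega/d^2)$.
\end{lemma}

\begin{proof}
By Chebyshev's inequality, the at most $4d$ integers $j$ with $|j-\mu|<2d$ carry
mass at least $3/4$. Hence $d\,p_a\geq3/16$. If $\omega<1$, then $d=1$,
$\alpha=p_a$ and $\beta=p_a\,\omega/(b+1)$, and we are done. If $\omega\geq1$,
then $a\leq\omega\leq d^2\leq4\omega$, so
\[
  \frac{p_a}{p_{a+2d-1}}=\prod_{i=1}^{2d-1}\frac{a+i}{\omega}
  \leq\prod_{i=1}^{2d-1}e^{i/\omega}\leq e^{2d^2/\omega}\leq e^8 .
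\]
Thus $1\geq\alpha\geq\beta\geq e^{-8}d\,p_a\geq\frac{3}{16}e^{-8}$, which gives
all three claims.
\end{proof}

\subsection{The sum of $k$ iid variables}

From now on, $\omega$ is chosen so that $\mu(\omega)=\lambda$. This is possible
because $\lambda>b$ and $\mu$ runs continuously from $b$ to $\infty$. For $b=0$
we have $\omega=\lambda$. For $b=1$, the number $u=\omega-\lambda\in(-1,0)$
satisfies $ue^u=-\lambda e^{-\lambda}$, so
$\omega=\lambda+W_0(-\lambda e^{-\lambda})$ is computed in constant time.

Let $X_1,\ldots,X_k$ be independent copies of $X$, and let $S$ be their sum, so
that $\E[S]=n$. For integers $s_1,\ldots,s_k\geq b$ with sum $n$, the product
$\prod_i p_{s_i}$ is proportional to $n!/\prod_i s_i!$, the number of mappings
with this size-vector. Hence
\begin{equation}\label{eq:target}
  \text{the size-vector has the distribution of $(X_1,\ldots,X_k)$ given $S=n$.}
\end{equation}

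A distribution $g$ on $\mathbb Z$ is \emph{log-concave} if its support is an
interval and $g(m)^2\geq g(m-1)g(m+1)$ for all $m$. We use the classical fact
that a convolution of log-concave distributions is log-concave
\cite[Theorem~4.1]{SW}.

\begin{lemma}\label{lem:mean}
We have $\Pr(S=n)\geq 1/(6\sqrt{k\omega})$.
\end{lemma}

\begin{proof}
Let $v=k\omega$. By Lemma~\ref{lem:moments}, $\Var(S)\leq v$ and
$v\geq n-bk\geq1$. The ratios $p_j/p_{j-1}$ decrease, so $(p_j)$ is log-concave,
and so is $g(m)=\Pr(S=m)$. As $g$ is positive on all integers $m\geq bk$, this
gives $g(m)\leq g(n)e^{s(m-n)}$ for all $m$, where $e^s=g(n+1)/g(n)$. Comparing
a sum with an integral, and then applying Jensen's inequality, we obtain
\[
  1+\sqrt{2\pi v}\ \geq\sum_{m\geq bk}e^{-(m-n)^2/(2v)}
  =\E\bigg[\frac{e^{-(S-n)^2/(2v)}}{g(S)}\bigg]
  \geq\frac{\E\big[e^{-(S-n)^2/(2v)-s(S-n)}\big]}{g(n)}
  \geq\frac{e^{-1/2}}{g(n)} .
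\]
The lemma follows because $v\geq1$ and $e^{1/2}(1+\sqrt{2\pi})<6$.
\end{proof}

Write $\pi_x(j)=\Pr(\Poiss{x}=j)$, which is $0$ for $j<0$, and let
$\pi_x^*=\pi_x(\lfloor x\rfloor)$ be its maximum over $j$. For $b=0$,
Lemma~\ref{lem:blocks} with $\omega=x$ and Lemma~\ref{lem:mean} with $n=k$ give
\begin{equation}\label{eq:poisson}
  \pi_x^*=O(1/\sqrt x)\quad\text{for all }x>0,\qquad
  \pi_k(k)\geq 1/(6\sqrt k).
\end{equation}

\section{Profiles of random mappings and surjections}
\label{sec:profiles}

\subsection{The case of small $k$: region $k^2\log k\leq\lambda$}
\label{sec:small}

Here $k\log k\leq T$, and there is time to generate the whole size-vector of a
uniform mapping. For $i=1,\ldots,k$, draw
$s_i\gets\Bin\big(n-\sum_{j<i}s_j,\ 1/(k-i+1)\big)$. If $b=1$, start again
whenever some $s_i$ is zero. By the union bound, this happens with probability
at most $k(1-1/k)^n\leq ke^{-\lambda}\leq k^{1-k^2}\leq1/8$. Sorting the
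accepted vector gives the profile, in total expected time $O(k\log k)$.

In the remaining region $\lambda<k^2\log k$ we have $T\leq2k\log k$. To prove
Theorem~\ref{thm:main}, it therefore suffices to achieve expected time $O(T)$
there.

\subsection{The sampler for the region $\lambda<k^2\log k$}

Let $I=\{a,\ldots,a+d-1\}$. By~\eqref{eq:param} and monotonicity,
$p_j\geq\alpha/d$ on $I$ and $p_j\geq\beta/d$ on $I+d$. Hence
\begin{equation}\label{eq:mixture}
  p_j=\frac{\alpha}{d}\,\mathbf 1_{j\in I}
     +\frac{\beta}{d}\,\mathbf 1_{j\in I+d}+\gamma\rho_j,
  \qquad \gamma=1-\alpha-\beta>0,
\end{equation}
defines a probability distribution $\rho$, and each $\rho_j$ can be computed in
constant time.

The sampler is Algorithm~\ref{alg:main}. It draws $R$ values from $\rho$ and
takes the other $M=k-R$ from the rectangles. For integers $M$ and $r$, put
$h=\lfloor(r-a)/d\rfloor$, the unique integer with $r-dh\in I$, and define
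\[
  w(M,r)=
  \begin{cases}
    \pi_{k\alpha}(M-h)\,\pi_{k\beta}(h)/d & \text{if }M\geq1,\\
    e^{-k(\alpha+\beta)} & \text{if }M=r=0,\\
    0 & \text{otherwise.}
  \end{cases}
\]
These weights are all at most
\[
  q=\max\big\{\pi^*_{k\alpha}\pi^*_{k\beta}/d,\ \ e^{-k(\alpha+\beta)}\big\}.
\]

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Profile of a uniform mapping ($b=0$) or surjection ($b=1$). Multisets
are stored as tables of multiplicities.\label{alg:main}}
\Repeat{$\mathtt{Bernoulli}(w(M,r)/q)=1$}{
  $R\gets\Poiss{k\gamma}$;\quad $M:=k-R$\;
  $\cV\gets$ multiset of $R$ independent samples from $\rho$\;
  $\cU\gets$ multiset of $\max\{M-1,0\}$ independent uniform elements of $I$\;
  $r:=n-\operatorname{sum}(\cV)-\operatorname{sum}(\cU)$\;
}
\If{$M\geq1$}{
  $h:=\lfloor(r-a)/d\rfloor$\;
  insert $r-dh$ into $\cU$\;
  choose $h$ of the $M$ elements of $\cU$ uniformly, and add $d$ to each\;
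}
\Return the profile of the multiset union of $\cU$ and $\cV$\;
\end{algorithm}

\begin{proposition}\label{prop:exact}
Algorithm~\ref{alg:main} returns a profile with the required distribution. Each
round is accepted with probability $\pi_k(k)\Pr(S=n)/q$.
\end{proposition}

\begin{proof}
We compare the algorithm with the following experiment. Take independent
variables
\[
  A\sim\Poiss{k\alpha},\quad B\sim\Poiss{k\beta},\quad R\sim\Poiss{k\gamma},
  \quad U_1,U_2,\ldots\text{ uniform on }I,\quad V_1,V_2,\ldots\sim\rho .
\]
Choose $B$ of the values $U_1,\ldots,U_{A+B}$ uniformly and add $d$ to each.
Form a multiset from the resulting $A+B$ values and $V_1,\ldots,V_R$. Let $\cE$
be the event that it has $k$ elements and sum $n$.

The number of elements is a $\Poiss{k}$ variable. Given that it equals $k$, the
triple $(A,B,R)$ is multinomial with parameters $(k;\alpha,\beta,\gamma)$, so
by~\eqref{eq:mixture} the multiset is distributed as $\{X_1,\ldots,X_k\}$. Hence
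$\Pr(\cE)=\pi_k(k)\Pr(S=n)$, and by~\eqref{eq:target} the profile of the
multiset given $\cE$ has the required distribution.

Now let $M=k-R$ and reveal only $Z=(R;\,V_1,\ldots,V_R;\,U_1,\ldots,U_{M-1})$,
the last list being empty if $M\leq1$. Let $r$ be $n$ minus the sum of the
revealed $V_i$ and $U_i$.
\begin{itemize}
\item If $M\geq1$, then $\cE$ says that $A+B=M$ and $U_M+dB=r$. As $U_M\in I$,
  this means $(A,B,U_M)=(M-h,\,h,\,r-dh)$.
\item If $M=0$, then $\cE$ says that $r=0$ and $A=B=0$.
\item If $M<0$, then $\cE$ is impossible.
\end{itemize}
By independence, $\Pr(\cE\mid Z)=w(M,r)$ in every case.

A round of the algorithm draws $Z$, of which it needs only the multiplicities,
and accepts with probability $\Pr(\cE\mid Z)/q$. It thus draws and accepts a
given $z$ with probability $\Pr(Z=z,\,\cE)/q$. So the round is accepted with
probability $\Pr(\cE)/q$, and the accepted value is distributed as $Z$ given
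$\cE$. Given $Z$ and $\cE$, all that remains random in the multiset is the
uniform choice of the shifted elements. The algorithm makes exactly this choice
after the loop.
\end{proof}

\subsection{Expected running time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:small} and Proposition~\ref{prop:exact}, it remains to show
that Algorithm~\ref{alg:main} runs in expected time $O(T)$ when
$\lambda<k^2\log k$.

\smallskip\noindent\textbf{Number of rounds.}
Lemma~\ref{lem:blocks} gives $\alpha=\Omega(1)$ and
$d^2\alpha\beta=\Omega(\omega)$. Using~\eqref{eq:poisson} and
$\omega\leq\lambda\leq k^4$, we bound the two terms in $q$:
\[
  \frac{\pi^*_{k\alpha}\pi^*_{k\beta}}{d}
  =O\Big(\frac{1}{kd\sqrt{\alpha\beta}}\Big)=O\Big(\frac1{k\sqrt\omega}\Big),
  \qquad
  e^{-k(\alpha+\beta)}=O\Big(\frac1{k^3}\Big)=O\Big(\frac1{k\sqrt\omega}\Big).
\]
On the other hand, $\pi_k(k)\Pr(S=n)\geq1/(36k\sqrt\omega)$
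by~\eqref{eq:poisson} and Lemma~\ref{lem:mean}. The acceptance probability is
therefore $\Omega(1)$, and the number $\tau$ of rounds satisfies
$\E[\tau]=O(1)$.

\smallskip\noindent\textbf{Cost of a round.}
We generate $\cV$ by the multinomial method. Visit the integers in the order
$a,a+1,a-1,a+2,\ldots$, keeping track of the number $N$ of samples not yet
assigned and of the $\rho$-mass $\sigma$ not yet visited. Initially $N=R$ and
$\sigma=1$. At $j$, draw its multiplicity from $\Bin(N,\rho_j/\sigma)$ and
update $N$ and $\sigma$ by subtraction. Stop when $N=0$. As $|a-\lambda|\leq2$,
this takes $O(1+D)$ steps, where $D=\max_{i\leq R}|V_i-\lambda|$, with $D=0$ if
$R=0$. The same method generates $\cU$ in at most $d$ steps, and
$d\leq1+\sqrt\lambda=O(T)$.

To bound $\E[D]$, let $0<t\leq1$. Jensen's inequality, the bound
$\gamma\rho_j\leq p_j$ and Lemma~\ref{lem:moments} give
\[
  e^{t\E[D]}\leq\E[e^{tD}]\leq1+k\gamma\sum_j\rho_j\,e^{t|j-\lambda|}
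  \leq1+k\,\E[e^{t|X-\lambda|}]\leq3k\,e^{2\omega t^2}.
\]
Hence $\E[D]\leq\log(3k)/t+2\lambda t$. Taking
$t=\min\{1,\sqrt{(\log k)/\lambda}\}$ yields $\E[D]=O(T)$, so a round has
expected cost $O(T)$.

\smallskip\noindent\textbf{Total cost.}
Whether round $i$ takes place depends only on the earlier rounds. The loop
therefore has expected cost $\sum_{i\geq1}\Pr(\tau\geq i)\cdot O(T)=O(T)$. To
choose the $h$ shifted elements, go through the $d$ values of $I$ and draw for
each the number of its copies that are chosen. Given the previous draws, this
number is hypergeometric, so the step takes expected time $O(d)$. Finally, the
tables are indexed by consecutive integers, so adding them and listing the
nonzero entries in order takes time linear in their sizes. This is $O(d)$ plus a
constant times the cost of the last round.
\end{proof}

\subsection{Expected length of the profile}

\begin{proof}[Proof of Proposition~\ref{prop:length}]
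Clearly $L\leq k$. Also $\E[L]=O(T)$, because the sampler of
Theorem~\ref{thm:main} writes its output.

For the lower bound, let $\ell=\lfloor\varepsilon\min\{k,1/p_a\}\rfloor$, where
$\varepsilon\in(0,1/4]$ is an absolute constant to be chosen. We claim that
$\Pr(L\leq\ell)\leq1/2$. This is trivial if $\ell=0$. Otherwise
$1\leq\ell\leq k/4$, so $k-\ell-1\geq k/2$.

If $X_1,\ldots,X_k$ take at most $\ell$ distinct values, then some $\ell$ of
these variables already take all those values. Given $\ell$ specified variables,
each of the others independently equals one of them with probability at most
$\ell p_a\leq\varepsilon$. By~\eqref{eq:target}, the union bound and
Lemma~\ref{lem:mean},
\[
  \Pr(L\leq\ell)\leq\frac{\binom k\ell(\ell p_a)^{k-\ell}}{\Pr(S=n)}
  \leq6\sqrt{k\omega}\cdot\ell p_a\cdot2^k\varepsilon^{k/2}
  =O\big(k^{3/2}(2\sqrt\varepsilon)^k\big).
\]
The last step uses $p_a\sqrt\omega=O(1)$, from Lemma~\ref{lem:blocks}, and its
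constant does not depend on $\varepsilon$. A small enough $\varepsilon$ makes
the bound at most $1/2$ for every $k$, which proves the claim.

It follows that $\E[L]\geq(\ell+1)/2\geq\frac\varepsilon2\min\{k,1/p_a\}$. To
conclude, note that $1/p_a=\Omega(d)$ by Lemma~\ref{lem:blocks}, and that
$1+\sqrt\lambda\leq1+\sqrt{\omega+1}\leq3d$.
\end{proof}

\section{Conclusion}

The same rejection loop samples the profiles of mappings and of surjections, and
the lemmas that bound its cost also bound the length of its output. As observed
in~\cite{CR}, a uniform surjection is recovered from its profile by shuffling
the $k$ preimage sizes and cutting a uniform permutation of $[n]$ into blocks of
these sizes. Theorem~\ref{thm:main} thus also gives a uniform surjection in
$O(n)$ expected operations of the extended RAM, for all $k\leq n$. Like the
profile samplers of~\cite{CR}, ours is analyzed with exact real arithmetic, and
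we make no claim about its bit complexity.

\end{document}
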